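\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,theorem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{remark}{Remark}}

\newcommand{\R}{\mathbb{R}}

\title{Coin tosses and the population model for $\Lambda$-coalescents with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lagerås \cite{Lageras} built a stationary population out of eroding litters, and used regenerative compositions to prove that a sample from it splits into families in the same way as a sample from a $\Lambda$-coalescent with neutral mutations. We give an elementary proof under the same assumptions. The ancestors of an individual can be generated by tossing one coin per litter up to an exponential time. Doing so for $n$ individuals, and stopping each line when it meets an earlier one, is the Poisson construction of the coalescent.
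\end{abstract}

\section{Introduction}

Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent of Pitman \cite{Pitman} and Sagitov \cite{Sagitov} follows the lineages of a sample $[n]=\{1,\dots,n\}$ into the past. While there are $b$ lineages, any given $m\geq 2$ of them merge at rate
$$
\lambda_{b,m}=\int_{[0,1]}x^{m-2}(1-x)^{b-m}\Lambda(dx).
$$
If each lineage also mutates at rate $\mu>0$, always to a new genotype, the sample splits into \emph{families} of individuals with equal genotype.

Building on the population process of Bertoin and Le Gall \cite{BLG}, Lagerås \cite{Lageras} gave an explicit stationary model for a whole population subject to such mutations. It is defined when
\begin{equation}\label{assumption}
\Lambda(\{0,1\})=0\quad\text{and}\quad\int_{(0,1)}x\,\nu(dx)<\infty,\quad\text{where }\nu(dx):=x^{-2}\Lambda(dx),
\end{equation}
and we assume this throughout. His main result \cite[Theorem 2]{Lageras} is that the families in a sample from this population are distributed as those of the coalescent. His proof first shows, by a recursion for heights, that all lines of ancestors are finite. It then regenerates a random closed set at the leftmost sample point and distinguishes three cases, whose probabilities come from the theory of Gnedin and Pitman \cite{GP}. The resulting equation is finally reduced to the recursion of Möhle \cite{Mohle}.

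The purpose of this paper is to give a simpler proof. It contains one computation, a product formula for a single line of ancestors, which shows both that the lines are finite and that they merge as in the coalescent. Subordinators and regenerative sets are not needed, and the two distributions are identified directly rather than through a recursion. The tools are the Borel--Cantelli lemma and the marking theorem for Poisson processes.

The ingredients have been used before. Generating the coalescent by coin tosses at Poisson times is due to Pitman \cite{Pitman}. Letting the least element of a block toss for the block is standard, see e.g.\ \cite[Section 2]{FM}, and is akin to the lookdown constructions of Donnelly and Kurtz \cite{DK} and Birkner et al.\ \cite{BBMST}. Those constructions treat far more general populations, but to apply them here one would still have to identify the explicit model with their stationary state. The closest works known to us are by Véber and Wakolbinger \cite{VW} and by Gnedin, Iksanov and Marynych \cite[Section 3]{GIM}. The former condition on the reproduction events of a spatial model and link these events by coin tosses into a ``parental skeleton''. The latter realize the coalescent without mutations, under \eqref{assumption}, by letting a subordinator pass exponential levels. Revealing paths one at a time, each until it hits the earlier ones, is familiar from coalescing random walks and from Wilson's algorithm \cite{Wilson}. Our contribution is only to combine these ideas into a short proof of the theorem of Lagerås.

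Section \ref{sec:sample} recalls how the families of the coalescent are formed. In Section \ref{sec:litters} we define the litters and find the distribution of one line of ancestors. The theorem is stated and proved in Section \ref{sec:population}.

\section{Families in the sample}\label{sec:sample}

Two individuals are in the same family precisely when their lineages merge before either has met a mutation. A lineage may therefore be dropped at its first mutation, and since $\lambda_{b,m}=\lambda_{b+1,m}+\lambda_{b+1,m+1}$, the remaining ones go on as a $\Lambda$-coalescent. The families are thus the final blocks of the following Markov chain, the \emph{coalescent with freeze} of Dong, Gnedin and Pitman \cite[Section 3]{DGP}.
\begin{quote}
Start with the active blocks $\{1\},\dots,\{n\}$. While $b$ blocks are active, any given $m\geq2$ of them merge into one active block at rate $\lambda_{b,m}$, and each of them freezes at rate $\mu$. Frozen blocks never change.
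\end{quote}

For $\mathbf{a}=(a_1,a_2,\dots)$ with $\sum_h ha_h=n$, let $q(\mathbf{a})$ be the probability that the chain ends with $a_h$ blocks of size $h$ for every $h$, and let $q(\mathbf{a})=0$ if some entry is negative. Write $\mathbf{e}_h$ for the unit vectors, and put $\lambda_n:=\sum_{m=2}^n\binom{n}{m}\lambda_{n,m}$. For completeness we include Möhle's description of $q$, with his argument. It serves only to express the conclusion of Theorem \ref{main} as a formula.

\begin{proposition}\label{mohle}{\rm(Möhle \cite{Mohle})} We have $q(\mathbf{e}_1)=1$, and for $n\geq2$,
\begin{equation}\label{recursion}
\begin{split}
(\mu n+\lambda_n)q(\mathbf{a})={}&\mu n\,q(\mathbf{a}-\mathbf{e}_1)\\
&+\sum_{m=2}^n\binom{n}{m}\lambda_{n,m}\sum_{h=1}^{n-m+1}\frac{h(a_h+1)}{n-m+1}\,q(\mathbf{a}+\mathbf{e}_h-\mathbf{e}_{h+m-1}).
\end{split}
\end{equation}
\end{proposition}
\noindent{\bf Proof} Condition on the first jump. A freeze leaves a family of size one and $n-1$ active blocks. A merger of $m$ blocks leaves $n-m+1$ active blocks. The outcome is then $\mathbf{a}$ if and only if, for some $h$, these blocks end up grouped according to $\mathbf{a}+\mathbf{e}_h-\mathbf{e}_{h+m-1}$, with the merged block in one of the $a_h+1$ groups of size $h$. By symmetry, the last requirement has conditional probability $h(a_h+1)/(n-m+1)$.\hfill$\Box$

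\section{Litters and their ancestors}\label{sec:litters}

The model of \cite[Section 5]{Lageras} is driven by a Poisson process $\{(\tau_i,X_i,U_i)\}$ on $\R\times(0,1)\times(0,1)$ with intensity $dt\otimes\nu(dx)\otimes du$. \emph{Litter} $i$ is born at time $\tau_i$ and replaces a fraction $X_i$ of the population. We enumerate the litters using only $\omega:=\{(\tau_i,X_i)\}$, so that the $U_i$ are i.i.d.\ $U(0,1)$ given $\omega$. Almost surely, the $\tau_i$ are distinct and non-zero, and
\begin{equation}\label{summable}
\sum_{i:|\tau_i|\leq T}X_i<\infty\quad\text{for all }T>0,
\end{equation}
since this sum has mean $2T\int x\,\nu(dx)$. \emph{In this section we condition on such an $\omega$.}

A litter shrinks through mutations and through later births. For $\tau_j<t$, put
$$
G_j(t):=e^{-\mu(t-\tau_j)}\prod_{l:\tau_j<\tau_l<t}(1-X_l),\qquad w_j(t):=X_jG_j(t).
$$
Just before time $t$, litter $j$ has size $w_j(t)$, and it is represented by the interval
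$$
I_j(t):=\big(1-G_j(t),\;1-(1-X_j)G_j(t)\big)\subseteq(0,1)
$$
of that length. (This is $I_{j,t-}$ in \cite{Lageras}.) For fixed $t$ the intervals are disjoint, because $G_l(t)\leq(1-X_j)G_j(t)$ when $\tau_l<\tau_j$. Litter $j$ is the \emph{parent} of litter $i$ if $\tau_j<\tau_i$ and $U_i\in I_j(\tau_i)$. A litter without a parent is a \emph{root}.

Fix a time $t$, and let $V$ be $U(0,1)$ and independent of $(U_j)_{j:\tau_j<t}$. The \emph{line} $A(t,V)$ is the sequence consisting of the litter $j$ with $V\in I_j(t)$, its parent, the parent of that, and so on, for as long as there is a parent. It is empty if $V$ lies in none of the intervals. In particular, $A(\tau_i,U_i)$ lists the ancestors of litter $i$.

We compare the line with a second sequence. Toss independent coins, one for each litter $j$ born before $t$, with probability $X_j$ of heads. Let $E$ be an independent exponential variable with rate $\mu$. Let $L(t)$ list, youngest first, the litters that are born in $(t-E,t)$ and show heads. This list is almost surely finite, by \eqref{summable} and the Borel--Cantelli lemma.

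\begin{lemma}\label{line}
Given $\omega$, the sequences $A(t,V)$ and $L(t)$ have the same distribution. In particular, $A(t,V)$ is almost surely finite.
\end{lemma}
\noindent{\bf Proof} Let $j_1,\dots,j_p$ be litters born at times $t_1>\dots>t_p$, all before $t_0:=t$. The variables $V,U_{j_1},\dots,U_{j_{p-1}}$ are independent, so $A(t,V)$ begins with $j_1,\dots,j_p$ with probability
$$
\prod_{r=1}^p w_{j_r}(t_{r-1})=e^{-\mu(t-t_p)}\prod_{r=1}^pX_{j_r}\prod_{\substack{l:\,t_p<\tau_l<t\\ l\notin\{j_1,\dots,j_p\}}}(1-X_l).
$$
The right-hand side is the probability that $E>t-t_p$ and that the litters born in $[t_p,t)$ which show heads are exactly $j_1,\dots,j_p$. This is the event that $L(t)$ begins with $j_1,\dots,j_p$.

A sequence equals a finite sequence $\gamma$ if and only if it begins with $\gamma$ but with none of the extensions of $\gamma$ by one litter. By subtraction, $A(t,V)$ and $L(t)$ equal $\gamma$ with the same probability, for every finite $\gamma$ including the empty one. These probabilities sum to one, since $L(t)$ is finite.\hfill$\Box$

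\section{Families in the population}\label{sec:population}

By Lemma \ref{line} applied to $A(\tau_i,U_i)$, almost surely every litter $i$ leads back to a root $\alpha(i)$, where $\alpha(i)=i$ if $i$ is a root. The genotype of litter $i$ is $R_i:=U_{\alpha(i)}$. At time zero, the stationary population of \cite{Lageras} is the random probability measure
$$
\rho_0:=\sum_{j:\tau_j<0}w_j(0)\,\delta_{R_j}+\Big(1-\sum_{j:\tau_j<0}w_j(0)\Big)\mathrm{Leb},
$$
where $\mathrm{Leb}$ is Lebesgue measure on $[0,1]$. A sample from it consists of genotypes $r_1,\dots,r_n$ which, given $\rho_0$, are i.i.d.\ with law $\rho_0$. Individuals $k$ and $k'$ are in the same family if $r_k=r_{k'}$.

\begin{theorem}\label{main}{\rm(Lagerås \cite{Lageras})}
Assume \eqref{assumption} and let $\mu>0$. For every $n$, the partition of $[n]$ into families has the same distribution for a sample from $\rho_0$ as for the $\Lambda$-coalescent with mutation rate $\mu$. In particular, the distribution of the family sizes is given by \eqref{recursion}.
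\end{theorem}
\noindent{\bf Proof} Let $V_k,W_k$, $k\in[n]$, be i.i.d.\ $U(0,1)$ and independent of the Poisson process. We draw the sample by setting $r_k:=R_j$ if $V_k\in I_j(0)$, and $r_k:=W_k$ if there is no such $j$. Let $A_k:=A(0,V_k)$. The $U_i$ and $W_k$ are almost surely all distinct. Hence two individuals are in the same family if and only if their lines end in the same root, that is, if and only if their lines meet.

\smallskip
\emph{1.\ Pruning.} We prune $n$ finite lines by treating them in the order $k=1,\dots,n$. If line $k$ contains a litter that lies on an earlier pruned line, we \emph{cut} it at the first such litter, keeping that litter and deleting what follows. Otherwise we keep the whole line.

Two of the lines $A_k$ agree from the point where they meet, so pruning them only deletes litters that already lie on earlier pruned lines. The families can therefore be read from the pruned lines:
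\begin{itemize}
\item[$(*)$] If line $k$ is cut, then $k$ joins the family of the earlier pruned lines that it meets. Otherwise $k$ starts a new family.
\end{itemize}

\emph{2.\ The lines may be taken independent.} Given $\omega$, let $L_1,\dots,L_n$ be independent copies of $L(0)$, each with its own coins and its own exponential variable $E_k$. We claim that, given $\omega$, pruning $(A_k)$ and pruning $(L_k)$ give the same distribution.

Let $(\gamma_1,\dots,\gamma_n)$ be one of the countably many possible results of pruning. It occurs if and only if the following holds for every $k$: line $k$ begins with $\gamma_k$ if $\gamma_k$ meets one of $\gamma_1,\dots,\gamma_{k-1}$, and line $k$ equals $\gamma_k$ if it does not. For the lines $A_k$, the $k$th condition involves only $V_k$ and those $U_j$ for which $j$ lies on $\gamma_k$ but on none of $\gamma_1,\dots,\gamma_{k-1}$. The $n$ conditions are thus independent, as they are for the lines $L_k$. By Lemma \ref{line}, each has the same probability in the two cases. This proves the claim, and we may apply $(*)$ to the pruned $L_k$ instead.

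\smallskip
\emph{3.\ Reading the lines backwards in time.} Litter $j$ has age $-\tau_j$. Let $K_j\subseteq[n]$ be the set of individuals whose coin for $j$ shows heads. Call $k$ \emph{active} until the age at which $L_k$ is cut, or until age $E_k$ if it is not cut. The pruned lines through $j$ are those of the members of $K_j$ that are active just before age $-\tau_j$, and all but the smallest of these are cut at $j$. So let each active $k$ carry a block, initially $\{k\}$, and proceed in order of increasing age.
\begin{itemize}
\item At age $-\tau_j$, the blocks of the active members of $K_j$ merge. The smallest of these members carries the new block, and the others become inactive.
\item At age $E_k$, if $k$ is still active, its block freezes and $k$ becomes inactive.
\end{itemize}
The final blocks are the families given by $(*)$.

Now remove the conditioning on $\omega$. The sets $K_j$ are independent marks on the points of $\omega$. By the marking theorem \cite[Section 5.2]{Kingman}, the sets of ages $\{-\tau_j>0:K_j=K\}$, for non-empty $K\subseteq[n]$, are independent Poisson processes with rates
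$$
\int_{(0,1)} x^{|K|}(1-x)^{n-|K|}\nu(dx)<\infty.
$$
They are independent of the exponential variables $E_k$, so the blocks form a Markov chain in which each active block freezes at rate $\mu$. When $b$ individuals are active, we sum over the coins of the inactive ones and find that $m\geq2$ given active blocks merge at rate $\int x^m(1-x)^{b-m}\nu(dx)=\lambda_{b,m}$. The chain is therefore the coalescent with freeze of Section \ref{sec:sample}.\hfill$\Box$

\medskip
As an example, let $n=4$, and suppose that the only litters of age below $4$ with any heads are $j_1,j_2,j_3$, of ages $1,2,3$, with the following tosses.
\begin{center}
\begin{tabular}{c|ccc|c|l|l}
$k$ & $j_1$ & $j_2$ & $j_3$ & $E_k$ & $L_k$ & after pruning\\ \hline
1 & T & H & T & 2.5 & $j_2$ & $j_2$\\
2 & H & H & H & 3.8 & $j_1,j_2,j_3$ & $j_1,j_2$ (cut)\\
3 & H & T & T & 1.5 & $j_1$ & $j_1$ (cut)\\
4 & T & T & H & 3.4 & $j_3$ & $j_3$
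\end{tabular}
\end{center}
Pruning reads the tosses by rows. Individual 2 joins 1, individual 3 joins 2, and individual 4 starts a new family, because $j_3$ has been deleted from line 2. The coalescent reads them by columns. The block $\{2,3\}$ forms at age 1, merges with $\{1\}$ at age 2, and the result freezes at age $2.5$. Nothing happens at age 3, since 2 is inactive, and $\{4\}$ freezes at age $3.4$. Both readings give $\big\{\{1,2,3\},\{4\}\big\}$.

\begin{remark}
Step 2 holds given $\omega$, so the proof identifies more than the final partition. Jointly with the families, the ages at which the lines of the sample join are distributed as the merger times of the coalescent with freeze. The regenerative composition of \cite[Theorem 1]{Lageras} groups the individuals by the first litter on their lines only. It does not appear in our proof because Lemma \ref{line} describes a whole line at once.
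\end{remark}

\end{document}
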